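\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the vanishing of enstrophy dissipation for
stochastic damped 2D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bessaih and Ferrario proved that, for the stationary stochastic damped
2D Navier-Stokes equations on the torus, the mean viscous dissipation of
enstrophy tends to zero with the viscosity. We give a direct proof, carried
out at fixed viscosity. The equation for the vorticity $\xi$ is tested
against $(1-\eps\Delta)^{-1}\xi$, and the resulting balance is averaged over
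$\eps$. No compactness argument, no solution of the Euler equations and no
singular integral estimate is used. The proof applies to every invariant
measure and gives a rate of convergence.
\end{abstract}
\noindent
{\bf MSC2020}: 60H15, 60G10, 35Q35.\\
{\bf Keywords}: Inviscid limit, enstrophy flux, invariant measures, resolvent.

\section{Introduction}
A two dimensional incompressible fluid, slowed down by linear friction and
stirred by a force which is white in time, is described by
\begin{equation}\label{NS}
\begin{cases}
du+[-\nu \Delta u+(u\cdot \nabla)u +\gamma u +\nabla p]\,dt=dw&\\
\nabla \cdot u=0&
\end{cases}
\end{equation}
We take periodic boundary conditions, keep the damping $\gamma>0$ fixed and let
the viscosity $\nu$ tend to zero. In a stationary state, the enstrophy supplied
by the noise is removed partly by friction and partly by viscosity. The question
is whether the viscous part survives in the limit.

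Bernard \cite{Be} predicted that it does not. For a deterministic force in the
whole plane this was proved by Constantin and Ramos \cite{CR}, by means of the
renormalization theory of DiPerna and Lions \cite{DL}. Wagner \cite{W} extended
their result and simplified the argument, using global attractors and the strong
convergence of the vorticity in the inviscid limit. For system \eqref{NS} the
question was raised by Kupiainen \cite{K} and settled by Bessaih and Ferrario
\cite[Theorem 4.4]{BF}.

All these proofs pass through the damped Euler equations. In \cite{BF} the
stationary processes are shown to be tight in a space of paths, and a limit is
extracted by the theorems of Prokhorov and Skorokhod. This limit is identified as
a stationary weak solution of the Euler system, and an enstrophy balance is
established for it. Lower semicontinuity then gives the result.

In this paper the theorem of Bessaih and Ferrario is proved without any of these
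steps. We use the filter $(1-\eps\Delta)^{-1}$, which suits the problem for two
reasons. First, for $\eps=\nu/\gamma$ it inverts the linear part $\gamma-\nu\Delta$
of the equation, up to the factor $\gamma$. It follows that, for each
$\eps\ge\nu/\gamma$, the viscous dissipation is at most the flux of enstrophy
through the filter plus the input of the noise at smaller scales. Second, this
flux has a local expression. H\"older's inequality and Parseval's identity show
that its fourth power is integrable with respect to $d\eps/\eps$, so the flux is
small on average over a long range of scales.

The ingredients have antecedents. The filter is the differential filter of
Germano \cite{Ge}. Stationary balances at a given scale are a standard tool, see
e.g.\ \cite{BCPW}. The integration by parts in Lemma \ref{identity} is the one
used by Lin, Thiffeault and Doering \cite{LTD} for the $H^{-1}$ norm of a passive
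scalar, and by Ambrosio and Trevisan \cite{AT} for their commutator. The idea of
integrating a transport commutator against $d\eps/\eps$ is found in Huysmans and
Said \cite{HS} and in Bru\'e, Colombo, De Philippis and Johansson \cite{BCDJ};
see \cite{BN,MS} for earlier logarithmic bounds on the dissipation of passive
scalars. The closest result to our Lemma \ref{flux} is \cite[Theorem 1.1]{BCDJ}.
It gives a stronger estimate for the heat semigroup on $\mathbb R^d$, by means of
$L^p$ bounds for square functions. What we add is the observation that, with the
resolvent, a weaker and elementary estimate suffices and applies directly to the
invariant measures.

Section 2 fixes the notation and contains the deterministic estimate of the flux.
In Section 3 we derive from It\^o's formula a moment bound and the filtered
balance. In Section 4 we combine them to prove the main result, Theorem
\ref{main}, and deduce the enstrophy balance for the limit measures. Apart from
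basic analysis and stochastic calculus, we assume only the classical well
posedness of \eqref{NS} for fixed $\nu>0$.

\section{Notations and hypothesis}
The setting is that of \cite{BF}. Let $D=[-\pi,\pi]^2$,
$\mathbb Z^2_0=\mathbb Z^2\setminus\{(0,0)\}$, $k^\perp=(-k_2,k_1)$ and
$e_k(x)=\frac1{2\pi}e^{ik\cdot x}$. All functions on $D$ are periodic, and sums
over $k$ run over $\mathbb Z^2_0$. For $a\in\mathbb R$, $H^a$ is the space of real
$f=\sum_k f_ke_k$ such that
\[
\|f\|^2_{H^a}=\sum_k|k|^{2a}|f_k|^2<\infty .
\]
We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(D)$ and $P_N$
for the projection on the modes $0<|k|\le N$. The letter $C$ stands for absolute
constants, and $C(\gamma,Q)$ for constants depending only on $\gamma$ and $Q$.

The noise and its curl are
\[
w=\sum_k\sqrt{q_k}\,\beta_k\frac{k^\perp}{|k|}e_k,
\qquad
w^{curl}=\sum_k i|k|\sqrt{q_k}\,\beta_ke_k ,
\]
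where $q_k=q_{-k}\ge0$. The $\beta_k$ are complex Brownian motions on a filtered
space $(\Omega,\mathcal F,(\mathcal F_t),P)$, independent except for the relation
$\beta_{-k}=-\overline{\beta_k}$; the real and imaginary parts of each are
independent standard Brownian motions. Our only hypothesis is
\begin{equation}\label{Q}
Q:=\sum_k|k|^2q_k<\infty .
\end{equation}
For each $x\in D$, the real process $P_Nw^{curl}(\cdot,x)$ has quadratic variation
\begin{equation}\label{qv}
\frac{t}{2\pi^2}\sum_{|k|\le N}|k|^2q_k\le 2Qt .
\end{equation}

The vorticity $\xi=\partial_1u_2-\partial_2u_1$ determines the mean zero velocity
through $u=-i\sum_k\frac{k^\perp}{|k|^2}\xi_ke_k$. Let $\xi\in H^1$. Parseval's
identity and the Cauchy-Schwarz inequality give
\begin{equation}\label{BS}
\|\nabla u\|_{L^2}=\|\xi\|_{H^0},\qquad \|u\|_{L^\infty}\le C\|\xi\|_{H^1},
\end{equation}
and, since $\nabla\cdot u=0$,
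\begin{equation}\label{div}
\int_D u\cdot\nabla f\,dx=0\qquad\text{for all } f\in W^{1,1}.
\end{equation}
For $\eps\ge0$ we define the filtered vorticity and the flux of enstrophy by
\[
R_\eps\xi=(1-\eps\Delta)^{-1}\xi=\sum_k\frac{\xi_k}{1+\eps|k|^2}\,e_k,
\qquad
\Pi_\eps(\xi)=\langle u\cdot\nabla\xi,R_\eps\xi\rangle .
\]
Taking $f=\xi^2$ in \eqref{div} shows that $\Pi_0=0$.

\begin{lemma}\label{identity}
Let $\xi\in H^1$, $\eps>0$ and $\eta=R_\eps\xi$. Then
\[
\Pi_\eps(\xi)=-\eps\sum_{i,j=1}^2\int_D
\partial_iu_j\,\partial_i\eta\,\partial_j\eta\,dx .
\]
\end{lemma}
\begin{proof}
We have $\eta\in H^3$ and $\xi=\eta-\eps\Delta\eta$. By \eqref{div} with
$f=\xi\eta$ and with $f=\eta^2$,
\[
\Pi_\eps(\xi)=-\langle\xi,u\cdot\nabla\eta\rangle
=\eps\langle\Delta\eta,u\cdot\nabla\eta\rangle
=-\eps\sum_{i,j}\int_D\partial_i\eta\,\partial_i(u_j\partial_j\eta)\,dx .
\]
The terms in which $\partial_i$ falls on $\partial_j\eta$ add up to
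$-\frac\eps2\int_Du\cdot\nabla|\nabla\eta|^2dx=0$.
\end{proof}

\begin{lemma}\label{flux}
For every $\xi\in H^1$,
\begin{equation}\label{flux-bound}
\sup_{\eps\ge0}|\Pi_\eps(\xi)|\le C\|\xi\|_{L^6}^3,
\qquad
\Big(\int_0^\infty|\Pi_\eps(\xi)|^4\,\frac{d\eps}{\eps}\Big)^{1/4}
\le C\|\xi\|_{L^6}^3 .
\end{equation}
\end{lemma}
\begin{proof}
Put $g_\eps=\sqrt\eps\,\nabla R_\eps\xi$. We have
$R_\eps=\int_0^\infty e^{-s}e^{\eps s\Delta}ds$, and $e^{t\Delta}$ is the
convolution with a Gaussian whose gradient has norm $Ct^{-1/2}$ in
$L^1(\mathbb R^2)$. Hence
\[
\|g_\eps\|_{L^6}\le C\|\xi\|_{L^6}\int_0^\infty e^{-s}s^{-1/2}ds
\le C\|\xi\|_{L^6}.
\]
By Lemma \ref{identity}, \eqref{BS} and the Cauchy-Schwarz inequality, used twice,
\[
|\Pi_\eps(\xi)|^2\le\|\xi\|_{H^0}^2\int_D|g_\eps|^4dx
\le\|\xi\|_{H^0}^2\|g_\eps\|_{L^6}^3\|g_\eps\|_{L^2}
\le C\|\xi\|_{L^6}^5\|g_\eps\|_{L^2}.
\]
The first bound follows because $\|g_\eps\|_{L^2}\le C\|\xi\|_{L^6}$. For the
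second, square the last display and use
\[
\int_0^\infty\|g_\eps\|_{L^2}^2\frac{d\eps}\eps
=\sum_k|\xi_k|^2\int_0^\infty\frac{|k|^2\,d\eps}{(1+\eps|k|^2)^2}
=\|\xi\|_{H^0}^2\le C\|\xi\|_{L^6}^2 .\qedhere
\]
\end{proof}

\section{The stochastic damped Navier-Stokes equations}
Fix $\gamma,\nu>0$. In terms of the vorticity, \eqref{NS} reads
\begin{equation}\label{vort}
d\xi+[-\nu\Delta\xi+\gamma\xi+u\cdot\nabla\xi]\,dt=dw^{curl}.
\end{equation}
We recall the classical well posedness result. Under \eqref{Q}, for every
$\mathcal F_0$-measurable initial vorticity with values in $H^0$, equation
\eqref{vort} has a unique adapted solution such that
\begin{equation}\label{paths}
\xi\in C([0,\infty);H^0)\cap L^2_{loc}(0,\infty;H^1)\qquad P\text{-a.s.},
\end{equation}
and the solutions form a Markov family in $H^0$. See \cite[Chapter 2]{KS} for
$\gamma=0$; the term $\gamma\xi$ has the good sign and changes nothing in the
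proof. We need no estimate from this theory, only \eqref{paths} and its
consequence, by \eqref{BS},
\begin{equation}\label{drift}
u\cdot\nabla\xi\in L^1_{loc}(0,\infty;H^0)\qquad P\text{-a.s.}
\end{equation}

From now on $\mu^\nu$ is \emph{any} invariant probability measure of \eqref{vort}
on $H^0$. In the proofs of this section, $\xi(t)$ is the stationary solution with
law $\mu^\nu$. By \eqref{paths} and stationarity, $\mu^\nu(H^1)=1$.

We begin with a moment bound which is uniform in $\nu$. Formally it is the usual
$L^p$ estimate of the vorticity, as in \cite{BF}. The truncations below serve only
to avoid assuming any integrability of $\mu^\nu$.

\begin{proposition}\label{moment}
We have $\displaystyle\int\|\xi\|_{L^6}^6\,d\mu^\nu(\xi)\le C(\gamma,Q)$.
\end{proposition}
\begin{proof}
For $n\ge1$ define $F=F_n$ by $F(0)=F'(0)=0$ and $F''(r)=30\min(|r|,n)^4$. Then $F$
is convex, $F'$ is Lipschitz, and $F_n(r)\uparrow r^6$ as $n\to\infty$. Moreover
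$rF'(r)\ge F(r)\ge\min(|r|,n)^6$, so Young's inequality gives
\begin{equation}\label{F}
QF''(r)-\gamma rF'(r)\le C(\gamma,Q)-\tfrac\gamma2F(r).
\end{equation}
The functional $\Phi(f)=\int_DF(f)\,dx$ is nonnegative, finite and continuous on
$H^0$. Apply the finite dimensional It\^o formula to $\Phi(\xi^N)$, where
$\xi^N=P_N\xi$. The viscous term is $-\nu\int_DF''(\xi^N)|\nabla\xi^N|^2dx\le0$,
and by \eqref{qv} the It\^o correction is at most $Q\int_DF''(\xi^N)\,dx$.
Using \eqref{F} and $\Phi(\xi^N(t))\ge0$, we get
\begin{multline*}
\frac\gamma2\int_0^t\Phi(\xi^N)\,ds\le\Phi(\xi^N(0))+C_0t
-\int_0^t\langle F'(\xi^N),P_N(u\cdot\nabla\xi)\rangle\,ds\\
+\int_0^t\langle F'(\xi^N),dP_Nw^{curl}\rangle ,
\end{multline*}
where $C_0$ depends only on $\gamma$ and $Q$. As $N\to\infty$, almost surely
$\xi^N\to\xi$ and $F'(\xi^N)\to F'(\xi)$ in $C([0,t];L^2)$. By \eqref{drift} and
\eqref{div}, the transport term tends to
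$\int_0^t\int_Du\cdot\nabla F(\xi)\,dx\,ds=0$. The stochastic integral converges
in probability. Therefore
\begin{equation}\label{Phi}
\frac\gamma2\int_0^t\Phi(\xi)\,ds\le\Phi(\xi(0))+C_0t+M_t,
\qquad M_t=\int_0^t\langle F'(\xi),dw^{curl}\rangle .
\end{equation}

Let $K,L>0$ and $A=\{\Phi(\xi(0))\le K\}$. By \eqref{Phi}, the local martingale
$1_AM$ is bounded below on $[0,t]$, so $\mathbb E[1_AM_t]\le0$. Stationarity and
\eqref{Phi} now give
\[
\int\min(\Phi,L)\,d\mu^\nu
=\frac1t\,\mathbb E\int_0^t\min(\Phi(\xi),L)\,ds
\le\frac2\gamma\Big(\frac Kt+C_0\Big)+L\,P(A^c).
\]
Let $t$, $K$, $L$ and $n$ tend to infinity, in this order.
\end{proof}

Next we write the balance of the filtered enstrophy $\langle\xi,R_\eps\xi\rangle$.
Set
\[
Q_\eps=\sum_k\frac{|k|^2q_k}{1+\eps|k|^2},
\]
so that $Q_\eps\uparrow Q_0=Q$ as $\eps\downarrow0$.

\begin{proposition}\label{balance}
For every $\eps\ge0$,
\begin{equation}\label{bal-eps}
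\int\sum_k\frac{\gamma+\nu|k|^2}{1+\eps|k|^2}\,|\xi_k|^2\,d\mu^\nu(\xi)
+\int\Pi_\eps\,d\mu^\nu=Q_\eps .
\end{equation}
In particular, for $\eps=0$,
\begin{equation}\label{bal-0}
\nu\int\|\nabla\xi\|_{H^0}^2\,d\mu^\nu(\xi)
+\gamma\int\|\xi\|_{H^0}^2\,d\mu^\nu(\xi)=Q .
\end{equation}
\end{proposition}
\begin{proof}
Each Fourier coefficient satisfies
\[
d\xi_k+[(\gamma+\nu|k|^2)\xi_k+(u\cdot\nabla\xi)_k]\,dt
=i|k|\sqrt{q_k}\,d\beta_k .
\]
Apply It\^o's formula to $\frac12|\xi_k|^2$, divide by $1+\eps|k|^2$ and sum over
$k$. The sums converge by \eqref{Q}, \eqref{paths} and \eqref{drift}, and we obtain
\begin{multline*}
\frac12\langle\xi,R_\eps\xi\rangle\Big|_{t=0}^{t=1}
+\int_0^1\Big[\sum_k\frac{\gamma+\nu|k|^2}{1+\eps|k|^2}|\xi_k|^2
+\Pi_\eps(\xi)\Big]dt\\
=Q_\eps+\int_0^1\langle R_\eps\xi,dw^{curl}\rangle .
\end{multline*}
By Proposition \ref{moment} and the first bound in \eqref{flux-bound}, both
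$\langle\xi,R_\eps\xi\rangle$ and $\Pi_\eps(\xi)$ are integrable, and the
stochastic integral has mean zero. The sum over $k$ is nonnegative. We may thus
take expectations, and stationarity gives \eqref{bal-eps}.
\end{proof}

\section{The vanishing viscosity limit}
Averaging the balance over $\eps$ shows that little enstrophy is dissipated at
small scales, whatever the viscosity.

\begin{proposition}\label{tail}
For all $\nu>0$ and $0<\delta<1$,
\begin{equation}\label{tail-bound}
\int\sum_k\frac{\delta|k|^2}{1+\delta|k|^2}\,(\gamma+\nu|k|^2)\,|\xi_k|^2\,
d\mu^\nu(\xi)
\le Q-Q_{\sqrt\delta}+\frac{C(\gamma,Q)}{|\log\delta|^{1/4}} .
\end{equation}
\end{proposition}
\begin{proof}
Call $S(\delta)$ the left hand side. Subtracting \eqref{bal-eps} from
\eqref{bal-0} gives
\[
S(\eps)=Q-Q_\eps+\int\Pi_\eps\,d\mu^\nu .
\]
Both $S(\eps)$ and $Q-Q_\eps$ are nondecreasing in $\eps$. Hence
\[
S(\delta)\le Q-Q_{\sqrt\delta}+\int|\Pi_\eps|\,d\mu^\nu
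\qquad\text{for }\delta\le\eps\le\sqrt\delta .
\]
Average this inequality over $[\delta,\sqrt\delta]$ with respect to the measure
$d\eps/\eps$, whose total mass is $\ell=\frac12|\log\delta|$. By H\"older's
inequality and Lemma \ref{flux},
\[
\frac1\ell\int_\delta^{\sqrt\delta}|\Pi_\eps(\xi)|\,\frac{d\eps}\eps
\le\Big(\frac1\ell\int_0^\infty|\Pi_\eps(\xi)|^4\,\frac{d\eps}\eps\Big)^{1/4}
\le C\ell^{-1/4}\|\xi\|_{L^6}^3 .
\]
Fubini's theorem and Proposition \ref{moment} give \eqref{tail-bound}.
\end{proof}

The main result is a particular case of this estimate.

\begin{theorem}\label{main}
Let $\gamma>0$ and $Q<\infty$. For each $\nu>0$ let $\mu^\nu$ be any invariant
probability measure of \eqref{vort}. Then
\begin{equation}\label{limit}
\lim_{\nu\to0}\ \nu\int\|\nabla\xi\|_{H^0}^2\,d\mu^\nu(\xi)=0 .
\end{equation}
More precisely, for $0<\nu<\gamma$,
\begin{equation}\label{rate}
\nu\int\|\nabla\xi\|_{H^0}^2\,d\mu^\nu(\xi)
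\le Q-Q_{\sqrt{\nu/\gamma}}+\frac{C(\gamma,Q)}{(\log(\gamma/\nu))^{1/4}} .
\end{equation}
\end{theorem}
\begin{proof}
Take $\delta=\nu/\gamma$ in \eqref{tail-bound}. Then
$\gamma+\nu|k|^2=\gamma(1+\delta|k|^2)$, so the coefficient of $|\xi_k|^2$ is
exactly $\nu|k|^2$. This is \eqref{rate}, and its right hand side tends to zero
with $\nu$.
\end{proof}

This contains \cite[Theorem 4.4]{BF}. There, the noise acts on a finite set of
modes satisfying the condition of Hairer and Mattingly \cite{HM}, and $\mu^\nu$ is
the unique invariant measure. For any noise acting on finitely many modes we have
$Q-Q_\eps\le\eps\sum_k|k|^4q_k$, so \eqref{rate} gives the rate
$O(|\log\nu|^{-1/4})$. We have not tried to optimize the exponent.

In \cite{BF} the enstrophy balance of the limit measure is a step towards
\eqref{limit}. Here it is a consequence, and it comes with tightness in $H^0$
rather than in $H^{-s}$.

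\begin{corollary}
The family $\{\mu^\nu\}_{\nu>0}$ is tight in $H^0$. If $\nu_n\to0$ and
$\mu^{\nu_n}\to\mu^0$ weakly as measures on $H^{-s}$ for some $s\ge0$, then the
convergence also holds weakly as measures on $H^0$, and
\[
\int\|\xi\|_{H^0}^2\,d\mu^0(\xi)
=\lim_{n\to\infty}\int\|\xi\|_{H^0}^2\,d\mu^{\nu_n}(\xi)=\frac Q\gamma .
\]
\end{corollary}
\begin{proof}
Take $\delta=N^{-2}$ in \eqref{tail-bound}. For $|k|>N$ the coefficient of
$|\xi_k|^2$ is at least $\gamma/2$. Hence there are $N_j\uparrow\infty$ such that
$\int\|\xi-P_{N_j}\xi\|_{H^0}^2\,d\mu^\nu\le4^{-j}$ for all $\nu$. The function
\[
\|\xi\|_{H^0}^2+\sum_{j\ge1}2^j\|\xi-P_{N_j}\xi\|_{H^0}^2
\]
has compact sublevel sets in $H^0$, and by \eqref{bal-0} its integral with respect
to $\mu^\nu$ is at most $Q/\gamma+1$. This proves tightness.

Every subsequence of $\mu^{\nu_n}$ therefore has a further subsequence converging
weakly as measures on $H^0$, and the limit must be $\mu^0$. By Proposition
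\ref{moment}, the function $\|\xi\|_{H^0}^2$ is uniformly integrable, so its
integrals converge. Their limit is $Q/\gamma$ by \eqref{bal-0} and \eqref{limit}.
\end{proof}

\begin{remark}
i) The viscous dissipation of energy vanishes too: \eqref{BS} and \eqref{bal-0}
give $\nu\int\|\nabla u\|_{L^2}^2\,d\mu^\nu\le\nu Q/\gamma$.\\
ii) It is also shown in \cite[Proposition 4.1]{BF} that $\mu^0$ is the law at a
fixed time of a stationary solution of the stochastic damped Euler equations.
That separate statement is neither used nor reproved here.
\end{remark}

\end{document}
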